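\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tU}{\tilde{U}}

\begin{document}

\title{The Dolbeault blow-up formula via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rao--Yang--Yang blow-up formula for Dolbeault cohomology.
The isomorphism is given by integration, and it is checked over a polydisc by splitting a \v{C}ech cocycle according to the signs of its Laurent exponents.
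The proof needs no projective bundle formula, relative cohomology, spectral sequence or vanishing theorem for ample line bundles, and it does not use compactness.
As corollaries, we recover the bundle-valued and Bott--Chern formulae and the higher direct images of the sheaves of holomorphic forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Blow-ups with smooth centers are the elementary steps of bimeromorphic geometry, so one wants to know how they change the invariants of a complex manifold.
For de Rham cohomology the answer is classical, and on a compact K\"ahler manifold the Hodge decomposition carries it over to Dolbeault cohomology \cite[Theorem 7.31]{V}.
A general complex manifold has no Hodge decomposition, and the center need not have a holomorphic tubular neighborhood.
Nevertheless, S. Rao, S. Yang and X. Yang \cite[Main Theorem 1.1]{RYY} showed that the same formula holds on every compact complex manifold.

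Our aim is to prove their theorem directly from textbook facts.
In the statement, $f_{\sharp}$ is the push-forward of currents by a proper map $f$; for a fiber bundle it is integration along the fibers.

\begin{mthm}\label{main}
Let $\pi:\tX\to X$ be the blow-up of an $n$-dimensional complex manifold, compact or not, along a closed complex submanifold $Z$ of codimension $r\geq2$.
Let $\pi_E:E\to Z$ be the projection of the exceptional divisor, and $h$ the Chern form of a Hermitian metric on $\mathcal{O}_E(1)$.
For a smooth form $\alpha$ on $\tX$, set
\begin{equation}\label{Psi}
\Psi_0(\alpha)=\pi_{\sharp}\alpha,\qquad
\Psi_i(\alpha)=(\pi_E)_{\sharp}\big(\alpha|_E\wedge h^{r-1-i}\big)\quad(1\leq i\leq r-1).
\end{equation}
Then $\Psi=(\Psi_0,\dots,\Psi_{r-1})$ induces, in every bidegree $(p,q)$, an isomorphism
\begin{equation}\label{formula}
H^{p,q}_{\db}(\tX)\cong H^{p,q}_{\db}(X)\oplus\Big(\bigoplus_{i=1}^{r-1}H^{p-i,q-i}_{\db}(Z)\Big).
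\end{equation}
\end{mthm}

Since $\Psi$ is a morphism of complexes of fine sheaves on $X$, it is enough to treat a polydisc in which $Z=\{z_1=\dots=z_r=0\}$.
There we expand a \v{C}ech cocycle for the standard charts of the blow-up into Laurent series.
Each term has a multidegree $(m_1,\dots,m_r)$ in $z$, and regularity along $E$ forces $m_1+\dots+m_r\geq0$.
So either some $m_j$ is positive or all of them vanish.
Terms of the first kind are coboundaries, and terms of the second kind come from $\CP^{r-1}$, with coefficients on $Z$.
This is the only computation in the paper.

Three known companions of \eqref{formula} follow in a few lines each.
We write $\imath:Z\hookrightarrow X$ for the inclusion.

\begin{cor}[cf. \cite{Gr,GN}]\label{images}
The sheaf $R^q\pi_*\Omega^p_{\tX}$ is isomorphic to $\Omega^p_X$ for $q=0$ and to $\imath_*\Omega^{p-q}_Z$ for $1\leq q\leq r-1$, and it vanishes for $q\geq r$.
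\end{cor}

\begin{cor}[\cite{RYY2,M2}]\label{bundle}
For a holomorphic vector bundle $W$ on $X$,
$$
H^{p,q}_{\db}(\tX,\pi^*W)\cong H^{p,q}_{\db}(X,W)\oplus\Big(\bigoplus_{i=1}^{r-1}H^{p-i,q-i}_{\db}(Z,\imath^*W)\Big).
$$
\end{cor}

The third was conjectured in \cite{RYY} and proved by J. Stelzig \cite{St}; for noncompact manifolds see \cite{M3}.

\begin{cor}\label{bc}
Formula \eqref{formula} also holds for Bott--Chern cohomology.
\end{cor}

Let us compare our argument with the earlier ones.
The proofs in \cite{RYY}, in its sequel \cite{RYY2}, and in the works of Stelzig \cite{St} and L. Meng \cite{M1} compare the cohomology of $\tX$ with that of $E$.
They have three ingredients.
\begin{enumerate}
\item[$(a)$]
The projective bundle formula for $E$.
It is obtained either from the Hirsch Lemma of \cite{CFGU}, which rests on Borel's spectral sequence, or from the K\"unneth formula and a Mayer--Vietoris argument \cite{M1}.
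\item[$(b)$]
The isomorphisms $R^q\pi_*\Omega^p_{\tX}\cong\imath_*R^q(\pi_E)_*\Omega^p_E$ for $q\geq1$, due in the algebraic setting to M. Gros \cite{Gr} and F. Guill\'en--V. Navarro Aznar \cite[Proposition 3.3]{GN}.
Their analytic proof uses Bott's vanishing theorem and the Grauert--Remmert vanishing theorem for projective morphisms; see \cite[Lemma 4.1]{RYY2} and \cite[Section 4]{M1}.
They enter \cite{RYY} through \cite{St}, where they are quoted.
\item[$(c)$]
The passage from $(a)$ and $(b)$ to \eqref{formula}, by Leray spectral sequences, the injectivity of $\pi^*$ \cite{We}, and diagram chases in relative or quotient cohomology.
\end{enumerate}
In our proof $(a)$ is not needed, because the cohomology of $E$ is never computed.
Ingredient $(b)$ is replaced by the Laurent series argument, which is given in full, and $(c)$ by the evaluation of one fiber integral.
Among related works, D. Angella, T. Suwa, N. Tardini and A. Tomassini \cite{ASTT} use \v{C}ech--Dolbeault cohomology under additional hypotheses on the center, and W. Liu and S. Rao \cite{LR} have recently given derived versions of \eqref{formula} with general coefficients.

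Section \ref{pre} lists the standard facts that we use.
Main Theorem \ref{main} is proved in Section \ref{proof}, and Corollaries \ref{images}--\ref{bc} in Section \ref{app}.

The formulae above are all known, and compactness was first removed in \cite{M1}.
Our contribution is the proof, whose ideas have the following sources.
The map $\Psi$ is a variant of the map in \cite[Section 5]{St}, which is the closest earlier work.
We keep its first component, which goes back to R. O. Wells \cite{We}, and replace its quotient complex by fiber integrals against powers of $h$.
Such integrals are familiar from intersection theory \cite[Chapter 3]{Fu}; for other explicit forms of \eqref{formula} see \cite{RYY2,M2,M3}.
A local check of a quasi-isomorphism is used for projective bundles by Y. Chen and S. Yang \cite[Remark 3.4]{CY}.
Splitting a \v{C}ech complex by multidegree is the classical method of J.-P. Serre \cite{Se} and J. Frenkel \cite{Fr}, and is standard for differential forms on toric varieties \cite{Da}; recent analytic uses of such expansions include \cite{Wei,KLLM}.
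Algebraic computations on the blow-up of an affine space can be found in \cite[Section 6]{KM} and \cite{Stacks}.

\section{Preliminaries}\label{pre}

All manifolds are second countable.
On a complex manifold $M$, we denote by $\Omega^p_M$, $\mathscr{A}^{p,q}_M$ and $\mathscr{D}^{p,q}_M$ the sheaves of holomorphic $p$-forms, smooth $(p,q)$-forms and currents of bidegree $(p,q)$.
They are zero if an index is negative.

\subsection{Dolbeault cohomology and holomorphic functions}
The following facts can be found in \cite{De,GH}, and the last one in \cite[Chapter II, \S1]{Ra}.
\begin{enumerate}
\item[(F1)] (Dolbeault, Cartan)
Both $(\mathscr{A}^{p,\bullet}_M,\db)$ and $(\mathscr{D}^{p,\bullet}_M,\db)$ are fine resolutions of $\Omega^p_M$, so the inclusion of forms into currents is an isomorphism on $\db$-cohomology.
If $M$ is Stein, then $H^{p,q}_{\db}(M)=0$ for $q\geq1$.
\item[(F2)] (Leray)
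If all finite intersections in an open covering of $M$ are Stein, then its \v{C}ech complex with values in $\Omega^p_M$ computes $H^{p,\bullet}_{\db}(M)$.
This identification commutes with pullback by holomorphic maps compatible with the coverings and, up to sign, with the wedge product by a global holomorphic form.
\item[(F3)]
Let $\omega$ be the Fubini--Study form representing $c_1(\mathcal{O}(1))$ on $\CP^{r-1}$.
Then $H^{p,q}_{\db}(\CP^{r-1})$ is zero for $p\neq q$ and is spanned by $[\omega^q]$ for $p=q$.
\item[(F4)] (Hartogs)
Holomorphic functions, and hence holomorphic forms, extend across a closed complex submanifold of codimension at least two.
\item[(F5)] (Laurent)
Let $R\subseteq\mathbb{C}^r$ be a Reinhardt domain, that is, a connected open set invariant under the rotation of each coordinate, and let $V$ be a polydisc.
A holomorphic function on $R\times V$ has a unique expansion $\sum_{\nu\in\mathbb{Z}^r}x^{\nu}f_{\nu}(w)$ with $f_\nu\in\mathcal{O}(V)$, normally convergent on compact sets.
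If $R$ meets $\{x_k=0\}$, no negative power of $x_k$ occurs.
\end{enumerate}

We also use the usual local-to-global principle.

\begin{lem}\label{local}
Let $\mathscr{K}^\bullet\to\mathscr{L}^\bullet$ be a morphism of bounded complexes of fine sheaves on $M$.
If $\mathscr{K}^\bullet(U)\to\mathscr{L}^\bullet(U)$ is a quasi-isomorphism for all $U$ in a basis of the topology, then it is one for $U=M$.
\end{lem}

\begin{proof}
The mapping cone is exact on stalks, so it is a fine resolution of the zero sheaf.
Its complex of global sections is therefore exact.
\end{proof}

\subsection{Push-forward of forms}
Let $f:M\to N$ be a proper holomorphic map and $d=\dim M-\dim N$.
A smooth $(p,q)$-form $\alpha$ on $M$ defines a current $f_\sharp\alpha$ of bidegree $(p-d,q-d)$ on $N$ by
$$
\langle f_\sharp\alpha,\varphi\rangle=\int_M\alpha\wedge f^*\varphi .
$$
The operator $f_\sharp$ commutes with $\partial$, $\db$, conjugation and restriction to open subsets of $N$, and
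\begin{equation}\label{projection}
f_\sharp(f^*\beta\wedge\alpha)=\beta\wedge f_\sharp\alpha
\end{equation}
for smooth forms $\beta$ on $N$.
If $f$ is a submersion, then $f_\sharp\alpha$ is the smooth form obtained by integrating $\alpha$ along the fibers \cite[Chapter I, \S2]{De}.
The blow-up $\pi$ is biholomorphic outside sets of measure zero, so
\begin{equation}\label{degree}
\pi_\sharp\pi^*\beta=\beta .
\end{equation}

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{Dolbeault blow-up formula}\label{global}
Call a coordinate neighborhood $U\subseteq X$ \emph{adapted} if $U=\Delta^r\times V$ and $Z\cap U=\{0\}\times V$, where $\Delta$ is the unit disc and $V\subseteq\mathbb{C}^{n-r}$ is a polydisc.
We identify $Z\cap U$ with $V$.
By the definition of the blow-up,
$$
\tU:=\pi^{-1}(U)=\big\{(z,w,[\xi])\in\Delta^r\times V\times\CP^{r-1}\ \big|\ z\in\mathbb{C}\xi\big\}.
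$$
Let $\sigma:\tU\to V$ and $\tau:\tU\to\CP^{r-1}$ be the projections.
On $E\cap\tU=V\times\CP^{r-1}$ we have $\sigma=\pi_E$, and $\mathcal{O}_E(1)$ restricts to $\mathcal{O}(1)$ on each fiber.

\begin{prop}\label{key}
Let $U$ be adapted and $q\geq1$.
Then every class in $H^{p,q}_{\db}(\tU)$ is represented by $\sigma^*\beta\wedge\tau^*\omega^q$ for some $\beta\in\Omega^{p-q}(V)$.
\end{prop}

We first deduce the theorem, and prove the proposition in Subsection \ref{keyproof}.
Fix $p$.
The formulae \eqref{Psi} define a morphism of complexes of sheaves on $X$,
\begin{equation}\label{sheafmap}
\Psi:\ \mathscr{K}^\bullet:=\pi_*\mathscr{A}^{p,\bullet}_{\tX}\longrightarrow
\mathscr{L}^\bullet:=\mathscr{D}^{p,\bullet}_X\oplus\bigoplus_{i=1}^{r-1}\imath_*\mathscr{A}^{p-i,\bullet-i}_Z ,
\end{equation}
with $\db$ as the differential throughout.
All terms are modules over the smooth functions on $X$, and hence fine.
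By (F1), the two complexes of global sections compute the two sides of \eqref{formula}.
Over an open set disjoint from $Z$, the map $\Psi$ is the inclusion of forms into currents, which is a quasi-isomorphism.
By Lemma \ref{local}, it remains to treat an adapted $U$.

Since $U$ and $V$ are Stein, (F1) gives
$$
H^q(\mathscr{L}^\bullet(U))=
\begin{cases}
\Omega^p(U), & q=0,\\
\Omega^{p-q}(V), & 1\leq q\leq r-1,\\
0, & q\geq r,
\end{cases}
$$
and in degree $q\leq r-1$ the map on cohomology is induced by the single component $\Psi_q$.

For $q=0$, the map $\pi^*:\Omega^p(U)\to\Omega^p(\tU)$ is surjective by (F4), because $\tU-E\cong U-Z$ is dense in $\tU$.
By \eqref{degree}, $\Psi_0$ is a left inverse of it.
So both maps are bijective.

For $1\leq q\leq r-1$, the map $\beta\mapsto[\sigma^*\beta\wedge\tau^*\omega^q]$ from $\Omega^{p-q}(V)$ to $H^{p,q}_{\db}(\tU)$ is surjective by Proposition \ref{key}.
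On each fiber of $\pi_E$, both $\tau^*\omega$ and $h$ represent $c_1(\mathcal{O}(1))$, so the fiber integral of $\tau^*\omega^q\wedge h^{r-1-q}$ is the constant $1$.
Thus \eqref{projection} gives
$$
\Psi_q(\sigma^*\beta\wedge\tau^*\omega^q)
=\beta\wedge(\pi_E)_\sharp\big(\tau^*\omega^q|_E\wedge h^{r-1-q}\big)=\beta ,
$$
and again both maps are bijective.

For $q\geq r$ we have $\omega^q=0$, so $H^{p,q}_{\db}(\tU)=0$ by Proposition \ref{key}.
Hence \eqref{sheafmap} is a quasi-isomorphism over $U$, and Main Theorem \ref{main} follows.
\qed

\subsection{Proof of Proposition \ref{key}}\label{keyproof}
For a nonempty set $I\subseteq\{1,\dots,r\}$, put
$$
P_I=\{[\xi]\in\CP^{r-1}\mid \xi_i\neq0\text{ for all }i\in I\},\qquad \tU_I=\tau^{-1}(P_I).
$$
These are the finite intersections of the standard coverings $\{P_i\}$ of $\CP^{r-1}$ and $\{\tU_i\}$ of $\tU$.
They are Stein, since $P_I$ is a product of copies of $\mathbb{C}$ and $\mathbb{C}^*$, and $\tU_I$ is a closed submanifold of $U\times P_I$.
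So (F2) applies to both coverings.

\begin{lem}\label{split}
Every $\alpha\in\Omega^p(\tU_I)$ has a decomposition $\alpha=\alpha^{(0)}+\alpha^{(1)}+\dots+\alpha^{(r)}$ in $\Omega^p(\tU_I)$, linear in $\alpha$ and compatible with restriction to $\tU_{I'}$ for $I'\supseteq I$, such that:
\begin{enumerate}
\item[$(i)$] $\alpha^{(0)}$ is a finite sum of forms $\sigma^*\beta\wedge\tau^*\gamma$ with $\beta\in\Omega^\bullet(V)$ and $\gamma\in\Omega^\bullet(P_I)$;
\item[$(ii)$] if $j\in I$ and $I\neq\{j\}$, then $\alpha^{(j)}$ extends holomorphically to $\tU_{I-\{j\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $i\in I$ and use the coordinates $x_i=z_i$ and $x_k=\xi_k/\xi_i$ $(k\neq i)$.
Then $\tU_I=R\times V$, where $R$ is the Reinhardt domain
$$
|x_i|<1,\qquad |x_ix_k|<1\ \ (k\neq i),\qquad x_k\neq0\ \ (k\in I-\{i\}).
$$
Applying (F5) to the coefficients of $\alpha$, we write
\begin{equation}\label{laurent}
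\alpha=\sum_{\nu\in\mathbb{Z}^r}\ \sum_{J\subseteq\{1,\dots,r\}}
x^\nu\,\sigma^*\beta_{\nu,J}\wedge\bigwedge_{k\in J}\frac{dx_k}{x_k},
\qquad \beta_{\nu,J}\in\Omega^{p-|J|}(V),
\end{equation}
where each term is holomorphic on $\tU_I$.
In particular no term has a pole along $\{x_i=0\}$, so only exponents with $\nu_i\geq0$ occur.

The torus $T=(S^1)^r$ acts on $\tU_I$ by $(z_k,\xi_k)\mapsto(\lambda_kz_k,\lambda_k\xi_k)$.
It multiplies $x_i$ by $\lambda_i$ and $x_k$ by $\lambda_k/\lambda_i$ for $k\neq i$.
Hence it multiplies the terms with exponent $\nu$ by $\lambda^m$, where the \emph{weight} $m\in\mathbb{Z}^r$ is determined by
\begin{equation}\label{weight}
m_k=\nu_k\ \ (k\neq i),\qquad m_1+\dots+m_r=\nu_i\geq0 .
\end{equation}
The sum $\alpha_m$ of the terms of weight $m$ equals $\int_T\lambda^{-m}\,\lambda^*\alpha\,d\lambda$, with $d\lambda$ the normalized Haar measure.
So it is independent of $i$, linear in $\alpha$ and compatible with restriction.

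By \eqref{weight}, every nonzero weight that occurs has a positive entry.
Put $\alpha^{(0)}=\alpha_0$, and for $1\leq j\leq r$ let $\alpha^{(j)}$ be the sum of those $\alpha_m$ for which the first positive entry of $m$ is the $j$-th.
These subseries of \eqref{laurent} converge normally on compact sets and add up to $\alpha$.

$(i)$ Weight zero means $\nu=0$.
A nonzero term with $\nu=0$ is holomorphic on $\tU_I$ only if $J\subseteq I-\{i\}$.
For $k\in I-\{i\}$, the form $dx_k/x_k$ is the pullback of a holomorphic form on $P_I$.

$(ii)$ Choose $i\in I-\{j\}$.
Every term of $\alpha^{(j)}$ has $\nu_j=m_j\geq1$, which cancels a possible denominator $x_j$.
So every term is holomorphic on $\tU_{I-\{j\}}$.
A point of this set with $x_j=0$ has a compact neighborhood $\{|x_j|\leq\varepsilon\}\times K$ in it.
The series converges normally on the compact subset $\{|x_j|=\varepsilon\}\times K$ of $\tU_I$, and hence on the whole neighborhood by the maximum principle.
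\end{proof}

Now represent a class in $H^{p,q}_{\db}(\tU)$, $q\geq1$, by a \v{C}ech cocycle $c=(c_{i_0\cdots i_q})$ of holomorphic $p$-forms for the covering $\{\tU_i\}$.
Lemma \ref{split} splits it into cocycles,
$$
c=c^{(0)}+c^{(1)}+\dots+c^{(r)} .
$$

Let $1\leq j\leq r$.
By $(ii)$, the form $c^{(j)}_{j\,i_0\cdots i_{q-1}}$ extends to a holomorphic form $e_{i_0\cdots i_{q-1}}$ on $\tU_{\{i_0,\dots,i_{q-1}\}}$.
(This index set is nonempty because $q\geq1$, and if it contains $j$ there is nothing to extend.)
The cocycle relation for the indices $j,i_0,\dots,i_q$ reads
$$
c^{(j)}_{i_0\cdots i_q}=\sum_{k=0}^q(-1)^k\,e_{i_0\cdots\widehat{i_k}\cdots i_q}.
$$
It holds where $\xi_j\neq0$, and so on all of $\tU_{\{i_0,\dots,i_q\}}$ by continuity.
Thus $c^{(j)}=\delta e$, and $c$ is cohomologous to $c^{(0)}$.

By $(i)$, $c^{(0)}$ is a finite sum $\sum_l\sigma^*\beta_l\wedge\tau^*\gamma_l$, where $\beta_l\in\Omega^{p-p_l}(V)$ and $\gamma_l$ is a $q$-cochain of holomorphic $p_l$-forms for the covering $\{P_i\}$.
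We may take the $\beta_l$ linearly independent over $\mathbb{C}$.
Restricting the identity $\sum_l\sigma^*\beta_l\wedge\tau^*\delta\gamma_l=0$ to the product $E\cap\tU=V\times\CP^{r-1}$ then shows that each $\gamma_l$ is a cocycle.
By (F3), its class is a multiple of $[\omega^q]$ if $p_l=q$, and is zero otherwise.
By (F2), the class of $c$ is therefore $[\sigma^*\beta\wedge\tau^*\omega^q]$, where $\beta$ is a linear combination of the $\beta_l$ of degree $p-q$.
\qed

\begin{rem}
The isomorphism \eqref{formula} does not depend on the metric on $\mathcal{O}_E(1)$, since a change of metric changes $h$ by a $\db$-exact form.
The projections $\sigma$ and $\tau$ serve only to test $\Psi$ locally and are never glued.
This is why no holomorphic tubular neighborhood of $Z$ is needed.
\end{rem}

\section{Applications of Main Theorem \ref{main}}\label{app}

The complexes in \eqref{sheafmap} are complexes of $\mathcal{O}_X$-modules, and $\Psi$ is $\mathcal{O}_X$-linear by \eqref{projection}.
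Subsection \ref{global} shows that $\Psi$ is an isomorphism on cohomology sheaves.

\begin{proof}[Proof of Corollary \ref{images}]
By (F1), the cohomology sheaves of $\mathscr{K}^\bullet$ are the $R^q\pi_*\Omega^p_{\tX}$, and those of $\mathscr{L}^\bullet$ are the sheaves listed in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bundle}]
Tensor \eqref{sheafmap} over $\mathcal{O}_X$ with the sheaf of holomorphic sections of $W$.
The global sections of the resulting complexes of fine sheaves compute the two sides of the formula.
Wherever $W$ is trivial, the new morphism is a direct sum of copies of $\Psi$.
So Lemma \ref{local} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bc}]
We follow Stelzig and use his algebraic lemma (\cite[Section 2]{St}, proved in \cite{St2}):
if a morphism of bounded double complexes with real structure commutes with conjugation and is an isomorphism on $\db$-cohomology, then it is an isomorphism on Bott--Chern cohomology $(\ker\partial\cap\ker\db)/\operatorname{im}\partial\db$.
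Since $h$ is real and closed, $\Psi$ commutes with $\partial$, $\db$ and conjugation.
By Main Theorem \ref{main} and (F1), the lemma applies both to $\Psi$ and to the inclusion of forms into currents on $X$.
The two resulting isomorphisms give the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASTT}
D. Angella, T. Suwa, N. Tardini, A. Tomassini,
\emph{Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms},
Complex Manifolds \textbf{7} (2020), 194--214.

\bibitem{CY}
Y. Chen, S. Yang,
\emph{On the blow-up formula of twisted de Rham cohomology},
arXiv:1810.09653.

\bibitem{CFGU}
L. A. Cordero, M. Fern\'andez, A. Gray, L. Ugarte,
\emph{Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology},
Trans. Amer. Math. Soc. \textbf{352} (2000), 5405--5433.

\bibitem{Da}
V. I. Danilov,
\emph{The geometry of toric varieties},
Russian Math. Surveys \textbf{33} (1978), no. 2, 97--154.

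\bibitem{De}
J.-P. Demailly,
\emph{Complex analytic and differential geometry},
online book, Institut Fourier.

\bibitem{Fr}
J. Frenkel,
\emph{Cohomologie non ab\'elienne et espaces fibr\'es},
Bull. Soc. Math. France \textbf{85} (1957), 135--220.

\bibitem{Fu}
W. Fulton,
\emph{Intersection theory},
2nd ed., Springer, 1998.

\bibitem{GH}
P. Griffiths, J. Harris,
\emph{Principles of algebraic geometry},
Wiley, 1978.

\bibitem{Gr}
M. Gros,
\emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique},
M\'em. Soc. Math. France (N.S.) \textbf{21} (1985).

\bibitem{GN}
F. Guill\'en, V. Navarro Aznar,
\emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 1--91.

\bibitem{KLLM}
L. Katzarkov, K.-S. Lee, E. Lupercio, L. Meersseman,
\emph{Dolbeault--Hochster theory of polytopal LVM manifolds},
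arXiv:2609.37936.

\bibitem{KM}
S. Kelly, H. Miyazaki,
\emph{Hodge cohomology with a ramification filtration, II},
arXiv:2306.06864.

\bibitem{LR}
W. Liu, S. Rao,
\emph{Bimeromorphic invariance of $\partial\bar\partial$-property and blow-up formulae I: counterexamples and derived category approach},
arXiv:2609.23469.

\bibitem{M1}
L. Meng,
\emph{Leray--Hirsch theorem and blow-up formula for Dolbeault cohomology},
arXiv:1806.11435.

\bibitem{M2}
L. Meng,
\emph{Mayer--Vietoris systems and their applications},
arXiv:1811.10500.

\bibitem{M3}
L. Meng,
\emph{Blow-up formulae for twisted cohomologies with supports},
arXiv:2010.03102.

\bibitem{Ra}
R. M. Range,
\emph{Holomorphic functions and integral representations in several complex variables},
Grad. Texts in Math. 108, Springer, 1986.

\bibitem{RYY}
S. Rao, S. Yang, X. Yang,
\emph{Dolbeault cohomologies of blowing up complex manifolds},
J. Math. Pures Appl. \textbf{130} (2019), 68--92; arXiv:1712.06749.

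\bibitem{RYY2}
S. Rao, S. Yang, X. Yang,
\emph{Dolbeault cohomologies of blowing up complex manifolds II: bundle-valued case},
J. Math. Pures Appl. \textbf{133} (2020), 1--38; arXiv:1809.07277.

\bibitem{Se}
J.-P. Serre,
\emph{Faisceaux alg\'ebriques coh\'erents},
Ann. of Math. \textbf{61} (1955), 197--278.

\bibitem{Stacks}
The Stacks Project Authors,
\emph{The Stacks Project}, chapter \emph{de Rham Cohomology}, Tag 0FK4.

\bibitem{St}
J. Stelzig,
\emph{The double complex of a blow-up},
Int. Math. Res. Not. IMRN (2021), 10731--10744; arXiv:1808.02882.

\bibitem{St2}
J. Stelzig,
\emph{On the structure of double complexes},
J. Lond. Math. Soc. \textbf{104} (2021), 956--988; arXiv:1812.00865.

\bibitem{V}
C. Voisin,
\emph{Hodge theory and complex algebraic geometry I},
Cambridge University Press, 2002.

\bibitem{Wei}
C. Wei,
\emph{On the Hodge theory of toroidal embeddings and corresponding vanishings},
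arXiv:2410.09899.

\bibitem{We}
R. O. Wells,
\emph{Comparison of de Rham and Dolbeault cohomology for proper surjective mappings},
Pacific J. Math. \textbf{53} (1974), 281--300.

\end{thebibliography}

\end{document}
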